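\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\pyr}{pyr}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathsf F}
\newcommand{\JP}{\mathcal{JP}}

\title{Faces of Large Birkhoff Dimension: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The doubly stochastic $(n\times n)$-matrices form the Birkhoff polytope $\B_n$. The
  \emph{Birkhoff dimension} $\bd(F)$ of a polytope $F$ is the least $n$ for which $F$ is
  combinatorially a face of $\B_n$. Paffenholz classified the $d$-dimensional faces with
  $\bd(F)\ge 2d-3$ and showed that those with $\bd(F)\ge d$ are products or wedges.

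  We derive both theorems from one counting identity for bipartite multigraphs of minimum degree
  at least three. We also prove the converse of the classification: each type in the list has
  exactly the Birkhoff dimension under which it is listed.
\end{abstract}

\maketitle

\section{Introduction}

The $n!$ permutation matrices of size $n$ are the vertices of the Birkhoff polytope $\B_n$. If a
polytope $F$ is combinatorially isomorphic to a face of some $\B_n$, then the least such $n$ is its
\emph{Birkhoff dimension} $\bd(F)$. Billera and Sarangarajan~\cite{BS1} proved that $\bd(F)\le 2d$
when $F$ has dimension $d\ge1$.

Paffenholz~\cite{Paf} determined which combinatorial types can come within three of this bound. The
value $2d$ forces a cube, and $2d-1$ the product of a cube and a triangle. For $2d-2$ and $2d-3$ the
new factors are pyramids over cubes, pyramids over the product of a cube and a triangle, joined
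products of three cubes, and reduced joined products of two cubes \cite[Thms.~5.12 and~5.16]{Paf}.
He also showed that $\bd(F)\ge d$ forces a product or a wedge \cite[Cor.~5.2]{Paf}. We give short,
self-contained proofs of the wedge theorem (Theorem~\ref{thm:wedge}) and of the classification
(Theorem~\ref{thm:main}), with all products listed explicitly. The computer enumeration for
$d\le 8$ in~\cite{Paf} is a separate result, which we do not discuss.

Faces of $\B_n$ correspond to bipartite graphs. Contracting all nodes of degree two in a connected
graph preserves the polytope and leaves a multigraph. Unless the polytope is a simplex, we obtain
\[
  \bd(F)\ \le\ 2d-2-\sum_v\bigl(\deg v-3\bigr)-\sum_v\bigl(|N(v)|-2\bigr)\,,
\]
where $v$ runs over one color class of the multigraph, $N(v)$ is the set of neighbors of $v$, and
all summands are non-negative (Section~\ref{sec:retracts}). If $\bd(F)\ge2d-3$, then at most one
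summand is non-zero. Up to parallel edges, the multigraph is then a cycle or a union of three paths,
and the polytope can be read off from its equations (Section~\ref{sec:large}).

The classification in~\cite{Paf} gives necessary conditions, and it is left open there whether the
joined products already occur in a smaller Birkhoff polytope. In Section~\ref{sec:converse} we show
that the conditions are also sufficient. That section is a supplement and is not used for the two
theorems above.

Our tools are known. The systematic study of faces of $\B_n$, including the dimension formula, is
due to Brualdi and Gibson~\cite{BG1,BG2}. Contracting nodes of degree two and then subdividing
parallel edges is how the bound of Billera and Sarangarajan is proved in \cite[Thm.~2.6]{Paf}, and
the same two steps enter the proof of the wedge theorem there. In matching theory the contraction,
its inverse, and the fully contracted graph are called bicontraction, bisplitting, and retract;
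see~\cite{CLM,LCKM}. The difference from~\cite{Paf} is that we keep the two error terms in this
argument and carry out the classification on the multigraph. This replaces the theory of irreducible
simple graphs and partner nodes in \cite[Sec.~3]{Paf}, the separate arguments for the four values of
$\bd(F)$, and the induction over facets used to recognize wedges.

\section{Background and Notation}

\subsection{Polytopes}

We use basic facts on polytopes as in~\cite{Zie}. Let $C^p:=[0,1]^p$, and let
$\Delta_p\subseteq\R^{p+1}$ be the convex hull of the unit vectors $e_1,\dots,e_{p+1}$. Both are
points for $p=0$. The \emph{join} of polytopes $P$ and $Q$ is
\[
  \{\,(t,\,ty,\,(1-t)z)\mid 0\le t\le1,\ y\in P,\ z\in Q\,\}\,,
\]
and the \emph{pyramid} $\pyr(P)$ is the join of $P$ and a point. If an affine function $\ell$ is
non-negative on $P$, then $\{(x,t)\mid x\in P,\ 0\le t\le\ell(x)\}$ is the \emph{wedge} of $P$ over
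the (possibly empty) face on which $\ell$ vanishes.

For $p_1,p_2,p_3\ge0$, let $Q_i$ arise from $C^{p_1}\times C^{p_2}\times C^{p_3}$ by replacing the
$i$-th factor with the origin. The \emph{joined product} of the three cubes is the convex hull of
the three sets $\{e_i\}\times Q_i$. Its fiber over $\lambda\in\Delta_2$ is $\sum_i\lambda_iQ_i$, so
it equals
\begin{equation}\label{eq:JP}
  \JP(p_1,p_2,p_3)\ :=\ \{\,(\lambda,y_1,y_2,y_3)\mid \lambda\in\Delta_2,\
  y_i\in(1-\lambda_i)\,C^{p_i}\,\}\,.
\end{equation}
It has dimension $p_1+p_2+p_3+2$. The \emph{reduced joined product} of two cubes is the case $p_3=0$.

\subsection{Face graphs}

Our graphs are bipartite and may have parallel edges. Their two color classes, the \emph{layers},
have the same size, which we call the \emph{order}. A \emph{bundle} is the set of all edges between
two adjacent nodes. Thus a node $v$ meets $\deg v$ edges and $|N(v)|$ bundles. For a graph $G$ with
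edge set $E$ put
\[
  \F(G)\ :=\ \Bigl\{\,x\in\R_{\ge0}^E\ \Big|\ \sum_{e\ni v}x_e=1\text{ for all nodes }v\,\Bigr\}\,.
\]
We call $G$ a \emph{face graph} if some point of $\F(G)$ has only positive coordinates. The
Birkhoff--von Neumann Theorem states that $\B_n=\F(K_{n,n})$. Faces arise by setting coordinates to
zero. So every simple graph of order $n$ defines a face of $\B_n$, and every non-empty face comes
from a simple face graph of order $n$. We identify the vertices of $\B_n$ with perfect matchings.

The components of a face graph $G$ are face graphs, and $\F(G)$ is the product of their polytopes.
The incidence matrix of a connected graph of order $n$ has rank $2n-1$. Hence a connected face graph
$G$ of order $n$ with $m$ edges satisfies
\begin{equation}\label{eq:dim}
  \dim\F(G)\ =\ m-2n+1\,.
\end{equation}
If moreover $n\ge2$, then
\begin{equation}\label{eq:two}
  |N(v)|\ \ge\ 2\qquad\text{for all nodes } v\,.
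\end{equation}
Indeed, if $w$ were the only neighbor of $v$, their bundle would always have total weight $1$. Then
$w$ would meet no other edge, and $v,w$ would form a component.

The next three lemmas are standard (see \cite{BS1,BS2} and \cite[Sec.~2]{Paf}); we include the
proofs. Let $v$ be a node of degree $2$ with distinct neighbors $w_1,w_2$. To \emph{contract} $v$
means to delete $v$ and identify $w_1$ with $w_2$.

\begin{lemma}\label{lem:contract}
  Contraction preserves $\F(G)$ up to affine isomorphism, and it takes connected face graphs to
  connected face graphs.
\end{lemma}
\begin{proof}
  Let $\sigma_i$ be the total weight of the edges at $w_i$ other than $vw_i$. The equations at
  $w_1,w_2,v$ say that $x_{vw_1}=\sigma_2$, $x_{vw_2}=\sigma_1$ and $\sigma_1+\sigma_2=1$. The last
  one is the equation at the new node. So forgetting $x_{vw_1}$ and $x_{vw_2}$ is the required
  isomorphism. It keeps positive points positive, and connectivity is clearly preserved.
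\end{proof}

For a graph $G$ of order $n$ with $m$ edges and $s$ bundles put $\rho(G):=n+m-s$.

\begin{lemma}\label{lem:resolve}
  $\F(G)$ is affinely isomorphic to a face of $\B_{\rho(G)}$.
\end{lemma}
\begin{proof}
  Keep one edge of each bundle and replace each of the other $m-s$ edges by a path of length $3$.
  The new graph is simple of order $\rho(G)$, and contractions turn it back into $G$.
\end{proof}

\begin{lemma}\label{lem:cube}
  If the symmetric difference of two perfect matchings consists of $c$ cycles, then the smallest
  face of $\B_n$ containing both is a $c$-cube. If some face of $\B_n$ is a combinatorial $p$-cube,
  then $n\ge2p$.
\end{lemma}
\begin{proof}
  The graph of the smallest face is the union of the two matchings. Its components are single edges
  and the $c$ cycles, and each cycle defines a segment. Opposite vertices of a $p$-cube therefore
  differ in $p$ disjoint cycles, each with at least two nodes in each layer.
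\end{proof}

\section{Retracts}
\label{sec:retracts}

A \emph{retract} is a connected face graph that has order $1$ or minimum degree at least $3$. By
\eqref{eq:two}, any other connected face graph has a node that can be contracted. So by
Lemma~\ref{lem:contract} the polytope of every connected face graph is affinely isomorphic to that
of a retract. Both main theorems come from the following count.

\begin{proposition}\label{prop:count}
  Let $H$ be a retract of order $k\ge2$, and let $d=\dim\F(H)$. The sums
  \[
    a\ :=\ \sum_v\bigl(\deg v-3\bigr)\qquad\text{and}\qquad b\ :=\ \sum_v\bigl(|N(v)|-2\bigr)
  \]
  over one layer have non-negative terms and do not depend on the layer. They satisfy
  \[
    k\ =\ d-1-a\qquad\text{and}\qquad\rho(H)\ =\ 2d-2-a-b\,.
  \]
\end{proposition}
\begin{proof}
  The terms are non-negative by the definition of a retract and \eqref{eq:two}. Counted from either
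  layer, $H$ has $3k+a$ edges and $2k+b$ bundles. So $d=k+a+1$ by \eqref{eq:dim}, and
  $\rho(H)=2k+a-b=2d-2-a-b$.
\end{proof}

\section{Faces with Large Birkhoff Dimension}
\label{sec:large}

\subsection{Wedges}

\begin{theorem}[Paffenholz~\cite{Paf}]\label{thm:wedge}
  Let $F$ be a face of a Birkhoff polytope with $\dim F=d\ge1$ and $\bd(F)\ge d$. Then $F$ is a
  product of two Birkhoff faces of smaller dimension, or a wedge of a $(d-1)$-dimensional Birkhoff
  face over one of its faces.
\end{theorem}
\begin{proof}
  Take a face graph for $F$ and discard the components that define points. If several components
  remain, then $F$ is such a product. Otherwise we may assume $F=\F(H)$ for a retract $H$, say of
  order $k$. If $H$ were simple, then $k\ge2$ because $d\ge1$, and Proposition~\ref{prop:count}
  would give $\bd(F)\le k\le d-1$. So $H$ has parallel edges $e,e'$. Adding the weight $t$ of $e'$
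  to that of $e$ identifies $F$ with the wedge
  \[
    \{\,(x,t)\mid x\in\F(H-e'),\ 0\le t\le x_e\,\}\,.
  \]
  Here $H-e'$ is a connected face graph. Its polytope is a Birkhoff face of dimension $d-1$ by
  Lemma~\ref{lem:resolve} and \eqref{eq:dim}.
\end{proof}

\subsection{Birkhoff dimension at least $2d-3$}

Call $\delta(F):=2\dim F-\bd(F)$ the \emph{defect} of $F$. We first treat connected graphs.

\begin{proposition}\label{prop:connected}
  Let $F$ be the polytope of a connected face graph, with $\dim F=d\ge1$ and $\delta(F)\le3$. Then,
  up to affine isomorphism, one of the following holds.
  \begin{enumerate}
  \item $\delta(F)=0$ and $F$ is a segment.
  \item $\delta(F)=1$ and $F$ is a triangle.
  \item $\delta(F)=2$ and $F=\pyr(C^{p})$ with $p\ge2$.
  \item $\delta(F)=3$, and $F=\pyr(\Delta_2\times C^{p})$ with $p\ge0$, or $F=\JP(p_1,p_2,p_3)$ with
    $p_1,p_2\ge1$ and $p_3\ge0$.
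  \end{enumerate}
\end{proposition}
\begin{proof}
  We may assume $F=\F(H)$ for a retract $H$ of order $k$.

  Suppose that $k=1$. Then $H$ consists of $d+1$ parallel edges, $F=\Delta_d$, and $\rho(H)=d+1$. As
  $\B_1$ is a point and $\B_2$ a segment, we get (1) for $d=1$ and (2) for $d=2$. For $d\ge3$, take
  $K_{3,3}$ minus an edge and add $d-3$ parallel edges between two adjacent nodes of degree $3$.
  This graph has $\rho=d$, and contracting its two nodes of degree $2$ gives $H$. So
  $\delta(F)\ge d$. This forces $d=\delta(F)=3$, and $F=\pyr(\Delta_2)$ is as in (4).

  Now let $k\ge2$. By Lemma~\ref{lem:resolve} and Proposition~\ref{prop:count},
  \begin{equation}\label{eq:defect}
    2+a+b\ \le\ \delta(F)\ \le\ 3\,.
  \end{equation}
  Call a node \emph{ordinary} if it has degree $3$ and two neighbors, that is, if it meets just one
  bundle of size $1$ and one of size $2$. If $a=b=0$, all nodes are ordinary. Otherwise $a+b=1$ and
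  $\delta(F)=3$, and all nodes are ordinary except for one node $u$ in the first layer and one node
  $v$ in the second.

  Whenever $b=0$, the bundles form an even cycle, and the node equations say that their total
  weights are alternately $t$ and $1-t$. So $F$ is the join of two products of simplices, one for
  each of the two alternating classes of bundles. A bundle of size $\mu$ contributes the factor
  $\Delta_{\mu-1}$.

  \smallskip\noindent\emph{Case $a=b=0$.}
  The bundle sizes around the cycle are $2,1,\dots,2,1$, so $F=\pyr(C^{k})$ with $k=d-1$. We have
  $\delta(F)\ge2$ by \eqref{eq:defect} and $\delta(F)\le2$ by Lemma~\ref{lem:cube}. This is (3).

  \smallskip\noindent\emph{Case $a=1$, $b=0$.}
  The two bundles at $u$ have sizes $3,1$ or $2,2$. A bundle of size $3$ meets no ordinary node, so
  it joins $u$ to $v$. The sizes around the cycle are then $3,1,2,1,\dots,2,1$, and
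  $F=\pyr(\Delta_2\times C^{k-1})$. If the sizes at $u$ are $2,2$, split $u$ into two nodes, give
  each of them one edge from each bundle, and join both to a new node. Contracting the new node
  restores $H$. The order has grown by $1$, the number of edges by $2$, and the number of bundles by
  $4$. So $\rho$ has dropped from $2d-3$ to $2d-4$, contradicting $\delta(F)=3$.

  \smallskip\noindent\emph{Case $a=0$, $b=1$.}
  Both $u$ and $v$ meet three bundles of size $1$. Leave $u$ along any of them and continue through
  ordinary nodes until $u$ or $v$ is reached. The sizes on the way alternate and end with $1$, so
  they read $1,2,1,\dots,2,1$. The walk thus has odd length and ends in $v$. As $H$ is connected, it
  consists of three such paths from $u$ to $v$, with no inner node in common. Let the $i$-th path
  have $p_i$ bundles of size $2$. Since $u$ has three distinct neighbors, at most one $p_i$ is zero,
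  and we may assume $p_1,p_2\ge1$. The equations at the inner nodes of the $i$-th path say that its
  single edges have a common weight $\lambda_i$ and its double bundles have total weight
  $1-\lambda_i$. The equations at $u$ and $v$ both say $\lambda_1+\lambda_2+\lambda_3=1$. Recording
  in $y_i$ the weight of one edge from each double bundle of the $i$-th path gives
  exactly~\eqref{eq:JP}.
\end{proof}

\begin{theorem}[Paffenholz~\cite{Paf}]\label{thm:main}
  Let $F$ be a face of a Birkhoff polytope with $\dim F=d\ge1$. Then $\bd(F)\le2d$. If
  $\bd(F)\ge2d-3$, then $F$ has the combinatorial type of $C^r\times P$ with $r\ge0$ and $P$ as
  follows.
  \begin{center}\upshape
    \begin{tabular}{ll}
      \toprule
      $\bd(F)$ & $P$\\
      \midrule
      $2d$   & a point\\
      $2d-1$ & $\Delta_2$\\
      $2d-2$ & $\Delta_2\times\Delta_2$, \ or $\pyr(C^p)$ with $p\ge2$\\
      $2d-3$ & $\Delta_2\times\Delta_2\times\Delta_2$, \ or $\Delta_2\times\pyr(C^p)$ with $p\ge2$,\\
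             & or $\pyr(\Delta_2\times C^p)$ with $p\ge0$,\\
             & or $\JP(p_1,p_2,p_3)$ with $p_1,p_2\ge1$, $p_3\ge0$\\
      \bottomrule
    \end{tabular}
  \end{center}
\end{theorem}
\begin{proof}
  Realize the type of $F$ by a simple face graph of order $\bd(F)$, and let $F_1,\dots,F_c$ be the
  polytopes of its components. No $F_i$ is a point, and the $i$-th component has order $\bd(F_i)$,
  since otherwise we could delete it or replace it by a smaller graph. Hence
  $\delta(F)=\sum_i\delta(F_i)$. By Proposition~\ref{prop:connected} no summand is negative, so
  $\bd(F)\le2d$. The factors of defect $0$ are segments and together form $C^r$. If
  $\delta(F)\le3$, the same proposition describes the other factors, and the partitions $1$; \
  $1+1$, $2$; \ $1+1+1$, $1+2$, $3$ give the table.
\end{proof}

The last two lines of the table are the three families of \cite[Thm.~5.16]{Paf}, with $p_3=0$ giving
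the reduced joined products. That statement lists only the types that are not products; the
alternative of a product appears in the introduction of~\cite{Paf}.

\section{The Converse}
\label{sec:converse}

To see that no entry of the table is superfluous we need lower bounds on $\bd$. By
Lemma~\ref{lem:cube}, two vertices $x$ and $x+z$ of $\B_n$ are adjacent if and only if the support
of $z$ is a single cycle, which we call the \emph{cycle of $z$}. Both matchings then match the nodes
of this cycle among themselves.

\begin{lemma}\label{lem:square}
  Let $x$ be a vertex of a quadrilateral face of $\B_n$, with neighbors $x+z$ and $x+z'$ in that
  face. Then the fourth vertex is $x+z+z'$, and the cycles of $z$ and $z'$ have no common node.
\end{lemma}
\begin{proof}
  Let $q$ be the point where the diagonals cross. A coordinate of the sum of the two ends of a
  diagonal is $0$, $2$ or $1$ according as that coordinate of $q$ is $0$, $1$ or neither. So both
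  diagonals give the same sum, which is the first claim. If the cycles had a common node, the edge
  of the matching $x$ at this node would lie on both, and $x+z+z'$ would have an entry $-1$.
\end{proof}

The next statement is close to the fact, due to Brualdi and Gibson~\cite{BG2}, that a product has a
disconnected face graph; see \cite[Sec.~2.2]{Paf}. We give a direct proof.

\begin{proposition}\label{prop:additive}
  For Birkhoff faces $P_1,P_2$ of positive dimension, $\bd(P_1\times P_2)=\bd(P_1)+\bd(P_2)$.
\end{proposition}
\begin{proof}
  A disjoint union of face graphs gives ``$\le$''. Conversely, let $x$ be a vertex of a face of
  $\B_n$ of type $P_1\times P_2$, and let $F_1,F_2$ be the faces through $x$ that correspond to the
  factors. Let $W_i$ be the set of nodes on the cycles of those $z$ for which $x+z$ is a neighbor of
  $x$ in $F_i$. An edge of $F_1$ and an edge of $F_2$ at $x$ span a quadrilateral face, so $W_1$ and
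  $W_2$ are disjoint by Lemma~\ref{lem:square}.

  The matching $x$ matches $W_i$ within itself. The edges of $F_i$ at $x$ affinely span $F_i$, so
  all points of $F_i$ agree with $x$ outside the subgraph induced by $W_i$. The points of $\B_n$
  with this property form a copy of $\B_{|W_i|/2}$, of which $F_i$ is a face. Hence
  $\bd(P_1)+\bd(P_2)\le(|W_1|+|W_2|)/2\le n$.
\end{proof}

\begin{proposition}\label{prop:JP}
  If $p_1,p_2\ge1$ and $p_3\ge0$, then $\bd(\JP(p_1,p_2,p_3))\ge2(p_1+p_2+p_3)+1$.
\end{proposition}
\begin{proof}
  Fix a combinatorial isomorphism from \eqref{eq:JP} to a face of $\B_n$, and let $x^l$ be the image
  of the vertex $(e_l,0,0,0)$. Let $c$ be one of the coordinates of $y_i$. The face on which
  $\lambda_i$ and all $y$-coordinates other than $c$ vanish is a square. So by
  Lemma~\ref{lem:square} there is one vector $z_c$ such that, for both $l\ne i$, raising $c$ to $1$
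  in $(e_l,0,0,0)$ corresponds to passing from $x^l$ to $x^l+z_c$. Any two $y$-coordinates span a
  square of the cube $\{e_l\}\times Q_l$ at $(e_l,0,0,0)$ for some $l$. Hence the cycles of the
  $p_1+p_2+p_3$ vectors $z_c$ are pairwise disjoint. Each has at least four nodes, so it suffices to
  show that they do not cover all $2n$ nodes.

  Suppose they do, and let $W_i$ be the set of nodes on the cycles belonging to $y_i$. The matching
  $x^l$ matches $W_i$ within itself for both $i\ne l$, and therefore also for $i=l$. Pick
  coordinates $c$ of $y_1$ and $c'$ of $y_2$. Choose one of $x^2,\,x^2+z_c$ that differs from $x^1$
  on $W_1$, and one of $x^1,\,x^1+z_{c'}$ that differs from $x^2$ on $W_2$. Since $z_c$ is supported
  in $W_1$ and $z_{c'}$ in $W_2$, the two chosen matchings differ in a cycle inside $W_1$ and in a
  cycle inside $W_2$. So they are distinct and not adjacent. But both belong to the face on which
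  $\lambda_3$ and all $y$-coordinates other than $c,c'$ vanish. This face is a tetrahedron, a
  contradiction.
\end{proof}

\begin{theorem}
  Every polytope $C^r\times P$ of dimension $d\ge1$ listed in Theorem~\ref{thm:main} has the type of
  a face of a Birkhoff polytope, and its Birkhoff dimension is the one given in the table.
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:additive} the defect is additive, so it suffices to consider the
  polytopes in Proposition~\ref{prop:connected}. The graphs described in its proof exist for all
  listed parameters. They realize these polytopes and show that the defects are at least as stated.
  Equality for the segment, the triangle and $\pyr(C^p)$ was also shown there. For
  $\pyr(\Delta_2\times C^p)$ we argue as in~\cite{Paf}: the base alone has Birkhoff dimension
  $2p+3=2d-3$, by Proposition~\ref{prop:additive}. For the joined products,
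  Proposition~\ref{prop:JP} gives $\bd\ge2d-3$.
\end{proof}

\end{document}
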